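\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\MV}{\mathrm{MV}_\infty}
\newcommand{\eL}{\mathbb{L}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

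\begin{document}

\title{Motivic local density and infinitesimal dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forey's theorem that the motivic local density of a definable set equals the density of its tangent cone with multiplicities. It covers all tame and mixed tame theories of Henselian valued fields. The cone is realized as the standard part of a single infinitesimal dilation of the set, and its geometry is then deduced from cell decomposition in one variable. No regular stratification, curve selection lemma or piecewise Lipschitz theorem is needed. The equality is obtained uniformly in the base point, and before passing from the Grothendieck semiring to the ring.
\end{abstract}

\maketitle

\section{Introduction}

The density of a $d$-dimensional set at a point compares its volume in a small ball with the volume of a $d$-dimensional ball of the same radius. Lelong \cite{Lelong} proved that it exists for complex analytic sets. Thie \cite{Thie} showed that it can be read off from the tangent cone, once the components of the cone are counted with multiplicities. Kurdyka and Raby \cite{KR} obtained both results for real subanalytic sets. Over a $p$-adic field two new features appear, which are treated by Cluckers, Comte and Loeser in \cite{CCL}. The normalized volumes converge only along arithmetic progressions, so their limits have to be averaged, and the tangent cone depends on a group $\Lambda$ of admissible dilations.

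Forey \cite{F} extended the theory to Henselian discretely valued fields of characteristic zero, such as $\mathbb{C}((t))$, where volumes and multiplicities are motivic. His main result \cite[Theorem 3.25]{F} is the formula
\[
\Theta_d(X,x)=\Theta_d(CM_x^\Lambda(X),0),
\]
in which $CM_x^\Lambda(X)$ is the tangent cone with multiplicities, for a suitable $\Lambda$. It is applied in \cite{F2} to a local Cauchy--Crofton formula; for recent computations of the density, see \cite{R}. The only proof we know is the original one, which follows the plan of \cite{CCL}. Sets of full dimension are handled first, by two inequalities. A general set is cut into graphs of locally $1$-Lipschitz maps $\varphi$, and one studies the limit of $\lambda^{-1}\varphi(\lambda u)$ as $\lambda\to0$. Four substantial results serve to control this limit: the theorem of \cite{CCL2} that locally Lipschitz maps are piecewise Lipschitz, a sharper form of it on curves, a curve selection lemma, and the existence of $(w_f)$-regular stratifications.

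We give a proof that uses none of the four. It has three steps.
\begin{enumerate}
\item The tangent cone of $Y$ at $0$ is the standard part of $\eps^{-1}Y$, for one infinitesimal $\eps$ in an elementary extension.
\item A definable function of one variable multiplies distances by a constant on the balls away from a finite set, and a finite set is infinitely close to only finitely many standard points. From this we deduce that the cone of a locally $1$-Lipschitz graph is again such a graph, up to a set of smaller dimension.
\item Volumes can then be computed after projecting to the domain. There the dilated sets converge pointwise almost everywhere, and the error is bounded by the tail of a convergent series.
\end{enumerate}
The first step also gives the existence of a distinguished tangent cone \cite[Theorem 5.12]{F}. The last step involves no subtraction, so the formula holds in the semiring of positive constructible functions, whereas \cite{F} proves its image in the associated ring.

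The use of Lipschitz graphs and of the limit of $\lambda^{-1}\varphi(\lambda u)$ comes from \cite{KR,CCL,F}. Describing the limit of a definable family as the standard part of one fibre is an idea from real geometry, see Br\"ocker \cite{B} and van den Dries \cite{vdD}; for $p$-adic Hausdorff limits see Walsberg \cite{W}. Lemma \ref{lem-prep} is a standard form of cell decomposition, phrased as in Hensel minimality \cite{CHR}. Lemma \ref{lem-st} is a version of the existence of limits of definable functions, found in \cite[Proposition 5.2]{N} and \cite{F}, and Lemma \ref{lem-tail} is a form of the monotone convergence used in \cite{F}. We prove all three below. The main new point is the second step.

Section \ref{sec-prelim} lists what we use without proof: the axioms of tame theories, dimension theory, and the formal properties of the motivic integral. Section \ref{sec-density} recalls the definitions of \cite{F} and states the theorem. Section \ref{sec-inf} introduces infinitesimal dilations, and Section \ref{sec-proof} contains the proof.

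\section{Preliminaries}\label{sec-prelim}

\subsection{Tame theories}

Let $\Tt$ be a tame or mixed tame theory, in the sense of \cite[Section 2.1]{F} and \cite[Definition 3.9]{CL15}. A model consists of a Henselian valued field $K$ of characteristic zero with valuation ring $\Oo$ and uniformizer $\varpi$, a value group $\Gamma$ satisfying Presburger arithmetic, and the residue rings $\Oo/\varpi^m\Oo$. It carries the valuation $\ord$ and the angular components $\ac_m$. A \emph{$\Tt$-field} is a model with $\Gamma=\Zz$. If the language has only the three Denef--Pas sorts, read $m=1$ everywhere below.

The letter $R$ denotes a finite product of residue rings, and $E$ a finite product of residue rings and copies of $\Gamma$. Put $\rv_m=(\ac_m,\ord)$, with $\rv_m(0)=(0,0)$. The valuation of a tuple is the least valuation of its entries, and $\abs{\cdot}$ is the valuation written multiplicatively. We write
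\[
B(x,r)=\set{y\mid\ord(y-x)\geq r},\qquad S(x,r)=\set{y\mid\ord(y-x)=r}.
\]
A function $f$ is a \emph{similarity} on a ball of $K$ if there is a constant $\rho$, possibly zero, with $\abs{f(t)-f(t')}=\rho\abs{t-t'}$ on that ball.

A \emph{definable set} in a model may involve parameters. A \emph{subassignment} is given by a formula without parameters, interpreted in all $\Tt$-fields; we write $K^n$ also for the subassignment $h[n,0,0]$. The following properties hold in every model.

\begin{itemize}
\item[(A1)] For every definable $H\subseteq Z\times K$ there are $m\geq1$ and a definable map $c:Z\times E\to K$ such that each fibre $H_s$ is a union of sets of the form $c(s,a)+\rv_m^{-1}(\zeta)$.
\item[(A2)] Every definable map $E\to K$ has finite image.
\item[(A3)] For every definable $f:K\to K$ there is a definable $\chi:K\to E$ such that $f$ is a similarity on each ball on which $\chi$ is constant.
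\item[(A4)] Every definable subset of $\Gamma\times R$ is a finite union of products of a Presburger subset of $\Gamma$ and a definable subset of $R$.
\end{itemize}
Here (A1) is finite $b$-minimality, put in families by compactness, (A2) is \cite[Lemma 3.7]{CL15}, (A3) is part of the Jacobian property, and (A4) is the splitting axiom.

\begin{lemma}[Preparation]\label{lem-prep}
In any model, let $A\subseteq K\times E$ and $f:K\to K^l$ be definable. There are a finite nonempty set $F\subseteq K$ and $m\geq1$ with the following property. On every ball
\[
B\Big(t,\ m+\max_{c\in F}\ord(t-c)\Big),\qquad t\notin F,
\]
the fibre of $A$ is constant and each component of $f$ is a similarity.
\end{lemma}

\begin{proof}
Apply (A1) to $A$ with $Z=E$. By (A2) the centres lie in a finite set $F$. On a ball as displayed, $\rv_m(\cdot-c)$ is constant for all $c\in F$, hence so is the fibre of $A$. Do the same for the graphs of the maps $\chi$ that (A3) attaches to the components of $f$. Then take the union of the finite sets and the largest $m$.
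\end{proof}

In particular, an infinite definable subset of $K$ contains a ball.

\subsection{Dimension}

We use the following facts from \cite[Section 4]{CL07}, which applies by \cite[Corollary 3.8]{CL15}. A definable subset of $K^n$ has dimension $<d$ if and only if all its coordinate projections to $K^d$ have empty interior. Dimension $<d$ is preserved by finite unions, by unions of definable families indexed by some $E$, and by preimages under definable maps with finite fibres.

\subsection{Motivic integration}

We use the integral of Cluckers and Loeser \cite{CL08,CL15}. Let $Z$ be a subassignment. The semiring $\Qm_+(Z)$ is generated by the classes of subassignments of the sets $Z\times R$. The ring $\Pp(Z)$ of Presburger functions is generated by definable integer-valued functions $\alpha$, the functions $\eL^\alpha$, and the constants $(1-\eL^{-i})^{-1}$ for $i\geq1$. Its subsemiring $\Pp_+(Z)$ consists of the functions that are nonnegative whenever $\eL$ is replaced by a real number $q>1$. Positive constructible functions form the semiring
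\[
\Cm_+(Z)=\Qm_+(Z)\otimes\Pp_+(Z).
\]
The tensor product is taken over the semiring generated by $\eL-1$ and the characteristic functions of subassignments of $Z$. We write $f\leq g$ if $g=f+h$ for some $h\in\Cm_+(Z)$.

By splitting, every $f\in\Cm_+(Z\times\Nn)$ has an expression
\begin{equation}\label{eq-expr}
f=\sum_i a_i\otimes b_i,\qquad a_i\in\Qm_+(Z),\quad b_i\in\Pp_+(Z\times\Nn).
\end{equation}
By definition, $f$ is integrable over $\Nn$ if the $b_i$ can be chosen summable at every point of $Z$ and every $q>1$. The integral is then obtained by summing the $b_i$.

A subassignment $W\subseteq Z\times R\times K^d$ with bounded fibres over $Z$ has a volume $\mu(W)\in\Cm_+(Z)$. The volume is additive, vanishes in relative dimension $<d$, and gives a ball of radius $r$ in $K^d$ the value $\eL^{-rd}$. The Fubini--Tonelli theorem and the change of variables formula hold.

Let $p:K^n\to K^d$ be the projection to the first $d$ coordinates. The $d$-dimensional measure $\mu_d$ on $R\times K^n$ is additive, ignores sets of dimension $<d$, and is invariant under translations and permutations of the coordinates. If $Y\subseteq Z\times R\times K^n$ has bounded fibres over $Z$, and each fibre over $Z\times R$ is the graph of a locally $1$-Lipschitz map on an open subset of $K^d$, then
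\begin{equation}\label{eq-graph}
\mu_d(Y)=\mu(p(Y)).
\end{equation}
This is how $\mu_d$ is defined in \cite[Section 2.7]{F}. It expresses that the canonical volume form of \cite[Section 8.3]{CL08} equals $\abs{dx_1\wedge\dots\wedge dx_d}$ on such a graph.

\section{Local density}\label{sec-density}

\subsection{Mean value at infinity}

Let $b\in\Pp_+(Z\times\Nn)$. Call $b$ \emph{bounded}, respectively \emph{null}, if for every point $s$ of $Z$ and every $q>1$ the real sequence $b(s,k)|_{\eL=q}$ is bounded, respectively tends to $0$. By Presburger cell decomposition there is $e\geq1$ such that, for $0\leq i<e$ and $l$ large in terms of $s$,
\[
b(s,i+el)=\sum_{(\alpha,\beta)\in\Nn\times\Zz}c_{i,\alpha,\beta}(s)\,l^\alpha\eL^{\beta l},
\]
a finite sum with coefficients in $\Pp(Z)$. Evaluating at a $q$ where no nonzero $c_{i,\alpha,\beta}(s)$ vanishes, we see that $b$ is bounded exactly when all its terms have $\beta<0$ or $\alpha=\beta=0$. In that case $b(s,i+el)$ tends to $c_{i,0,0}(s)$, both at each $q$ and for the topology of the degree in $\eL$. One sets $\MV(b)=\frac1e\sum_i c_{i,0,0}$.

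The support of $a\in\Qm_+(Z)$ is the set of points over which a representative of $a$ has a nonempty fibre. It is well defined, since the relations of $\Qm_+(Z)$ respect nonemptiness. To \emph{reduce} an expression \eqref{eq-expr} is to replace each $b_i$ by zero outside the support of $a_i$; this does not change $f$. Call $f$ \emph{bounded}, respectively \emph{null}, if all the $b_i$ in a reduced expression are. For bounded $f$ put, as in \cite[Section 3.1]{F},
\[
\MV(f)=\sum_i a_i\otimes\MV(b_i)\ \in\ \widetilde{\Cm_+}(Z):=\Cm_+(Z)\otimes\mathbb{Q}_{\geq0}.
\]

\begin{lemma}\label{lem-squeeze}
These definitions do not depend on the expression. The map $\MV$ is additive and vanishes on null functions. If $f\leq g$ and $g$ is bounded, respectively null, then so is $f$.
\end{lemma}

\begin{proof}
Two expressions of $f$ are linked by a chain of elementary moves. A move splits or merges terms by additivity in one factor, inserts or deletes a zero term, or carries $\eL-1$ or a characteristic function across the tensor sign. Reduce every expression in the chain. A sum of nonnegative real sequences is bounded, or tends to $0$, if and only if each summand has that property. Hence no move affects boundedness or nullity. The mean value of a Presburger function is linear and is computed pointwise on $Z$, so no move affects $\sum a_i\otimes\MV(b_i)$. The second assertion is now clear. For the third, write $g=f+h$ and juxtapose reduced expressions of $f$ and $h$.
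\end{proof}

\begin{lemma}\label{lem-tail}
Let $W\subseteq Z\times R\times\Oo^d$ be a subassignment and $\tau:W\to\Nn$ a definable morphism. Then $k\mapsto\mu(\set{\tau>k})$ is null.
\end{lemma}

\begin{proof}
Since $W$ has a volume, Fubini--Tonelli shows that $l\mapsto\mu(\set{\tau=l})$ is integrable over $\Nn$. So it equals $\sum a_i\otimes b_i$ with summable $b_i$, and
\[
\mu(\set{\tau>k})=\sum_i a_i\otimes\sum_{l>k}b_i(\cdot,l).
\]
The tails of a convergent real series tend to $0$.
\end{proof}

\subsection{Density and tangent cone}

Let $d\geq1$. For $X\subseteq K^n$ of dimension at most $d$, the normalized volumes and the \emph{local density} are
\[
\theta_d(X,x)(k)=\frac{\mu_d(X\cap S(x,k))}{(1-\eL^{-d})\eL^{-kd}},\qquad
\Theta_d(X,x)=\MV(\theta_d(X,x)).
\]
For a constructible function in place of $X$, the numerator is its $d$-dimensional integral over $S(x,k)$. The boundedness needed to form $\MV$ will be checked in the course of our proof.

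Let $\Dd$ be the family of groups
\[
\Lambda_{e,m}=\set{\lambda\in K^\times\mid\ac_m(\lambda)=1,\ \ord\lambda\equiv0\bmod e},\qquad e,m\geq1.
\]
For $\Lambda\in\Dd$, the \emph{tangent $\Lambda$-cone} $C_x^\Lambda(X)$ is the set of $z\in K^n$ such that for every $i\in\Zz$ there are $y\in X\cap B(x,i)$ and $\lambda\in\Lambda$ with $\lambda(y-x)\in B(z,i)$. It is invariant under multiplication by $\Lambda$.

\begin{definition}[{\cite[Definition 3.23]{F}}]\label{def-CM}
Let $X\subseteq K^n$ be a subassignment of dimension $d$. A \emph{Lipschitz partition} of $X$ is a definable family $(X_\xi)_{\xi\in R}$ of disjoint subsets, covering $X$ up to a set of dimension $<d$, in which each $X_\xi$ is the graph of a locally $1$-Lipschitz map on an open subset of $K^d$, after a permutation of the coordinates depending on $\xi$. The \emph{tangent cone with multiplicities} is the constructible function
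\[
CM_x^\Lambda(X):\ z\longmapsto\big[\set{\xi\in R\mid z\in C_x^\Lambda(X_\xi)}\big],
\]
taken modulo functions supported in dimension $<d$.
\end{definition}

Such a partition is part of the data defining $CM_x^\Lambda(X)$; one exists by \cite[Proposition 2.14]{F}. We allow any of them and use nothing about how it was built.

\begin{theorem}\label{thm-main}
Let $X\subseteq h[n,0,0]$ be a subassignment of dimension $d$, with a Lipschitz partition. There is $\Lambda_0\in\Dd$ such that for every $\Lambda\in\Dd$ contained in $\Lambda_0$, both densities below exist and
\[
\Theta_d(X,x)=\Theta_d(CM_x^\Lambda(X),0)
\]
as functions of $x$, that is, in $\widetilde{\Cm_+}(h[n,0,0])$.
\end{theorem}

Evaluating at a point $x$ and applying the canonical map $\iota$ to the ring $\widetilde{\Cm}(\set{x})$ gives \cite[Theorem 3.25]{F}. For $d=0$ one normalizes with balls instead of spheres, and both sides are trivially $\mathbf 1_X(x)$. We therefore keep the assumption $d\geq1$.

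\begin{remark}
The partition has to be chosen before $\Lambda$. For example, take $X=K$ and $\Lambda=\Lambda_{e,m}$, and partition $K^\times$ according to the valuation modulo $2e$. Every nonzero point then lies in the $\Lambda$-cones at $0$ of exactly two parts, although $X$ has density $1$.
\end{remark}

\section{Infinitesimal dilations}\label{sec-inf}

\subsection{Deciding a formula}

We say that a property holds \emph{for small $\lambda\in\Lambda$} if it holds for all $\lambda\in\Lambda$ of sufficiently large valuation.

\begin{lemma}\label{lem-decide}
Let $P(s,\lambda,\xi)$ be a formula, where $s$ is any tuple, $\lambda$ ranges over the valued field, and $\xi$ is a possibly empty tuple of residue ring variables. There is $\Lambda\in\Dd$ such that, in every model and for every $s$, the set $\set{\xi\mid P(s,\lambda,\xi)}$ is constant for small $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
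Fix a model and $s$, and apply Lemma \ref{lem-prep} with $0\in F$. For $\lambda$ close to $0$, the set in question depends only on $\rv_m(\lambda)$. By (A4), the set of pairs $(\ord\lambda,\xi)$ with $\ac_m(\lambda)=1$ and $P(s,\lambda,\xi)$ is a finite union of products. Membership in each of the Presburger factors is constant on the large multiples of some $e\geq1$. So $\Lambda_{e,m}$ works for this $s$. That a given group works for $s$ is a first order condition, inherited by smaller groups. As $\Dd$ is directed, compactness gives one group for all models and all $s$.
\end{proof}

We say that such a $\Lambda$ \emph{decides} $P$. Any smaller member of $\Dd$ decides $P$ too, so finitely many formulas can be decided at once.

Fix a $\Tt$-field $K$. By compactness there are an elementary extension $K^*$ and an element $\eps\in K^*$ that lies in every $\Lambda\in\Dd$ and satisfies $\ord\eps>\Zz$. Elements of the original model, of any sort, and balls of $K^l$ are called \emph{standard}. For a definable set $A$ in $K$, we denote by $A^*$ the set defined by the same formula in $K^*$. A tuple $y$ in $K^*$ is \emph{bounded} if $\ord y\geq r$ for some $r\in\Zz$, and $y\approx z$ means $\ord(y-z)>\Zz$. Note that $\Zz$ is convex in the value group $\Gamma^*$.

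If $\Lambda$ decides $P(s,\lambda)$ and $s$ is standard, then
\begin{equation}\label{eq-transfer}
\begin{aligned}
P(s,\eps)&\iff P(s,\lambda)\text{ for small }\lambda\in\Lambda\\
&\iff P(s,\lambda)\text{ for some arbitrarily small }\lambda\in\Lambda,
\end{aligned}
\end{equation}
where the conditions on the right are read in $K$. In particular, the standard $s$ satisfying $P(s,\eps)$ form a definable set. Lemma \ref{lem-decide} also shows that a definable map $K\to R$ takes a standard value at $\eps$.

\subsection{Stabilisation of the tangent cone}

For a definable $Y\subseteq K^n$ we write $Y_\lambda=\lambda^{-1}Y$ and $Y_\eps=\eps^{-1}Y^*$.

\begin{proposition}\label{prop-cone}
Let $Y$ range over the fibres of a subassignment of $Z\times K^n$. There is $\Lambda_0\in\Dd$, independent of $K$ and of the fibre, such that for all $\Lambda\in\Dd$ contained in $\Lambda_0$,
\[
C_0^\Lambda(Y)=\set{z\in K^n\mid z\approx y\text{ for some }y\in Y_\eps}.
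\]
\end{proposition}

\begin{proof}
A point $z$ lies in $C_0^\Lambda(Y)$ if and only if, for every $i\in\Zz$, the ball $B(z,i)$ meets $Y_\lambda$ for some arbitrarily small $\lambda\in\Lambda$. For $z\neq0$ this is the definition with $\lambda$ inverted, and for $z=0$ both conditions say that $0\in\overline Y$. Let $\Lambda_0$ decide the formula $B(z,i)\cap Y_\lambda\neq\emptyset$. By \eqref{eq-transfer}, the condition becomes: $B(z,i)$ meets $Y_\eps$ in $K^*$ for every $i\in\Zz$. A definable subset of $\Gamma^*$ containing $\Zz$ also contains some $i>\Zz$, and the result follows.
\end{proof}

We denote this cone by $C(Y)$.

\subsection{Functions of one variable}

\begin{lemma}\label{lem-st}
Let $f:K\to K$ be definable. If $b=f(\eps)$ is bounded, then $b\approx v$ for some $v\in K$.
\end{lemma}

\begin{proof}
Let $\Lambda$ decide the formula $f(\lambda)=v$. Apply Lemma \ref{lem-prep} in $K$ to
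\[
A=\set{(v,j)\in K\times\Zz\mid v=f(\lambda)\text{ for some }\lambda\in\Lambda\text{ with }\ord\lambda\geq j}.
\]
The resulting $F$ and $m$ also work for $A^*$. Let $c\in F$ be nearest to $b$. If $b\approx c$ we are done. Otherwise $\ord(b-c)\in\Zz$. The element $\ac_m(f(\eps)-c)$ is standard too, so there is $v\in K$ with $\rv_m(v-c)=\rv_m(b-c)$. Then $A^*$ has the same fibre at $v$ as at $b$, and that fibre contains $\Zz$. Thus $f(\lambda)=v$ for some arbitrarily small $\lambda\in\Lambda$, and $b=v$ by \eqref{eq-transfer}.
\end{proof}

In the next two lemmas, parameters from $K^*$ are allowed.

\begin{lemma}\label{lem-ball}
Let $A\subseteq K^*\times E^*$ and $f:K^*\to(K^*)^l$ be definable. All but finitely many $t\in K$ lie in a standard ball $B$ such that, on $B^*$, the fibre of $A$ is constant and each component of $f$ is a similarity.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-prep} in $K^*$. Each point of $F$ is infinitely close to at most one standard point. For every other standard $t$, the radius $m+\max_{c\in F}\ord(t-c)$ is at most some $r\in\Zz$. Take $B=B(t,r)$.
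\end{proof}

\begin{lemma}\label{lem-section}
Let $B\subseteq K$ be a standard ball, and let $(H_t)_{t\in B^*}$ be a definable family of nonempty subsets of $(K^*)^l$. There are a standard ball $B_1\subseteq B$ and a definable map $\sigma$ on $B_1^*$ with $\sigma(t)\in H_t$ for all $t\in B_1^*$.
\end{lemma}

\begin{proof}
Choosing the coordinates of $\sigma$ one after another, we may assume $l=1$. Take $c$ and $m$ as in (A1), and let
\[
A_t=\set{(a,\zeta)\mid\emptyset\neq c(t,a)+\rv_m^{-1}(\zeta)\subseteq H_t}.
\]
These sets are nonempty. By Lemma \ref{lem-ball} they are constant on $B_1^*$ for some standard ball $B_1\subseteq B$. Pick $(a,\zeta)$ in the common value and $w\in\rv_m^{-1}(\zeta)$, and set $\sigma(t)=c(t,a)+w$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{The cone of a Lipschitz graph}

Let $U\subseteq K^d$ be definable, let $\varphi:U\to K^{n-d}$ be definable and locally $1$-Lipschitz, and let $Y$ be its graph. Then $Y_\lambda$ is the graph of
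\[
\varphi_\lambda:U_\lambda\to K^{n-d},\qquad\varphi_\lambda(u)=\lambda^{-1}\varphi(\lambda u),
\]
which is again locally $1$-Lipschitz. The same holds in $K^*$ for $\lambda=\eps$. Say that $\varphi_\lambda$ is \emph{good} on a set if that set is disjoint from $U_\lambda$, or if it is contained in $U_\lambda$ and $\varphi_\lambda$ is $1$-Lipschitz on it.

\begin{lemma}\label{lem-good}
There is a definable open set $G\subseteq K^d$, with complement of dimension $<d$, each point of which lies in a standard ball $B$ such that $\varphi_\eps$ is good on $B^*$. If $\varphi$ varies in a definable family, then so does $G$, by a formula independent of $K$.
\end{lemma}

\begin{proof}
For $1\leq i\leq d$, let $P_i(u,r,\lambda)$ say that $\varphi_\lambda$ is good on the set of points of $B(u,r)$ that differ from $u$ at most in the $i$-th coordinate. Let $\Lambda$ decide these formulas, with the parameters of $\varphi$ as further variables.

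Let $N_i$ be the definable set of $u\in K^d$ for which $P_i(u,r,\eps)$ fails for all $r\in\Zz$. Take a standard line parallel to the $i$-th axis, and apply Lemma \ref{lem-ball} to the restrictions to this line of $U_\eps$ and of $\varphi_\eps$, extended by zero. A locally $1$-Lipschitz similarity has ratio at most $1$, so the line contains only finitely many points of $N_i$. Hence $N_i$ has empty interior and $\dim N_i<d$.

For $r\in\Nn$ put
\[
V_r=\set{u\in K^d\mid P_i(u,r,\lambda)\text{ for all }i\text{ and all }\lambda\in\Lambda\text{ with }\ord\lambda\geq r},
\]
and let $G$ be the union of the interiors $\mathring V_r$. By \eqref{eq-transfer}, every point outside $\bigcup_iN_i$ lies in some $V_r$. Each set $V_r\setminus\mathring V_r$ has dimension $<d$, hence so does their union. This proves that $\dim(K^d\setminus G)<d$.

A point of $G$ lies in a standard ball $B\subseteq V_r$ of valuative radius at least $r$, for some $r$. Since $B^*\subseteq V_r^*$, the statement $P_i(u,r,\eps)$ holds for all $i$ and all $u\in B^*$. Any two points $u,u'\in B^*$ are joined within $B^*$ by changing one coordinate at a time, in steps of length at most $\abs{u-u'}$. No step changes membership in $U_\eps$, and $\varphi_\eps$ is $1$-Lipschitz along each step on which it is defined. By the ultrametric inequality, $\varphi_\eps$ is good on $B^*$.
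\end{proof}

The next lemma excludes a large part of the cone lying over the complement of $G$.

\begin{lemma}\label{lem-finite}
The projection $p:C(Y)\to K^d$ has finite fibres.
\end{lemma}

\begin{proof}
Suppose that the fibre over $u$ is infinite. Then some coordinate $z_j$, with $j>d$, takes on this fibre all the values in a standard ball $B$. For $t\in B^*$, let $H_t$ be the set of $y\in Y_\eps$ that maximize
\[
\min\set{\ord(p(y)-u),\ \ord(y_j-t),\ \ord\eps}.
\]
It is nonempty, because a nonempty definable subset of $\Gamma^*$ that is bounded above has a maximum. For standard $t\in B$ this maximum exceeds $\Zz$, by Proposition \ref{prop-cone}.

By Lemmas \ref{lem-section} and \ref{lem-ball}, there are a standard ball $B_1\subseteq B$ and a map $\sigma:B_1^*\to Y_\eps$ with $\sigma(t)\in H_t$, all of whose components are similarities. For standard $t\in B_1$ we have
\[
p(\sigma(t))\approx u\quad\text{and}\quad\sigma_j(t)\approx t.
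\]
Comparing two standard points, we find that $\sigma_j$ has ratio $1$, while $\sigma_1,\dots,\sigma_d$ have ratios $<1$. Therefore
\[
\abs{p(\sigma(t))-p(\sigma(t'))}<\abs{t-t'}=\abs{\sigma_j(t)-\sigma_j(t')}
\]
for all distinct $t,t'\in B_1^*$. Letting $t'$ tend to $t$ in $K^*$ contradicts the fact that $\varphi_\eps$ is locally $1$-Lipschitz at $p(\sigma(t))$.
\end{proof}

\begin{proposition}\label{prop-graph}
Let $G$ be as in Lemma \ref{lem-good}.
\begin{enumerate}
\item The part of $C(Y)$ over $G$ is the graph of a locally $1$-Lipschitz map on an open subset of $K^d$. The rest of $C(Y)$ has dimension $<d$.
\item For $u\in G$ and $i\in\Zz$,
\[
u\in p\big(C(Y)\cap S(0,i)\big)\iff u\in p\big(Y_\eps\cap S(0,i)^*\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a standard ball such that $\varphi_\eps$ is good on $B^*$. If $Y_\eps$ has no bounded point over $B^*$, then $C(Y)$ has no point over $B$, and both sides of (2) are false for $u\in B$.

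Otherwise $\varphi_\eps$ is defined, $1$-Lipschitz and bounded on all of $B^*$. By Lemma \ref{lem-st}, for each $u\in B$ there is a standard $\psi(u)\approx\varphi_\eps(u)$. The map $\psi$ is $1$-Lipschitz on $B$. If $u'\approx u$, then $\varphi_\eps(u')\approx\varphi_\eps(u)\approx\psi(u)$. So Proposition \ref{prop-cone} shows that the part of $C(Y)$ over $B$ is exactly the graph of $\psi$. Statement (2) holds for $u\in B$ because $(u,\psi(u))\approx(u,\varphi_\eps(u))$, and membership in $S(0,i)^*$ is invariant under $\approx$.

Such balls cover $G$. The part of $C(Y)$ over $K^d\setminus G$ has dimension $<d$ by Lemmas \ref{lem-good} and \ref{lem-finite}.
\end{proof}

\begin{remark}
Suppose that $X'\subseteq K^n$ has dimension $<d$, and let $U$ be its image under a coordinate projection to $K^d$. Apply Lemma \ref{lem-good} to the zero map on $U$. Since $U_\eps$ contains no ball, the projection of $C(X')$ misses $G$. Hence $\dim C(X')<d$, and it makes no difference whether the remainder of the partition is counted in Definition \ref{def-CM}.
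\end{remark}

\subsection{Comparison of volumes}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We work relatively to $x\in Z=h[n,0,0]$ and omit $x$ from the notation. Let $Y^\xi$ be the set $X_\xi-x$, with its coordinates permuted so that it is a graph over the first $d$ of them. Choose $\Lambda_0$ by Proposition \ref{prop-cone} for this family. For $\Lambda\subseteq\Lambda_0$, the cone $C_x^\Lambda(X_\xi)$ is $C(Y^\xi)$ up to the same permutation. In particular $CM_x^\Lambda(X)$ does not depend on $\Lambda\subseteq\Lambda_0$, and we are free to shrink $\Lambda$. Let $G^\xi$ be given by Lemma \ref{lem-good}.

For $k\in\Nn$, define subsets of $R\times B(0,k)\subseteq R\times K^d$ by
\begin{align*}
W_k&=\set{(\xi,u)\mid u\in p\big(Y^\xi\cap S(0,k)\big)},\\
W'_k&=\set{(\xi,u)\mid u\in p\big(C(Y^\xi)\cap S(0,k)\big)}.
\end{align*}
Put $\nu_k=\eL^{kd}/(1-\eL^{-d})$. By Fubini in the variable $\xi$, formula \eqref{eq-graph} and Proposition \ref{prop-graph}(1),
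\begin{equation}\label{eq-theta}
\theta_d(X,x)(k)=\nu_k\,\mu(W_k),\qquad\theta_d(CM_x^\Lambda(X),0)(k)=\nu_k\,\mu(W'_k).
\end{equation}
Both are at most $\nu_0\,\mu(R\times\Oo^d)$. By Lemma \ref{lem-squeeze} they are bounded, so the two densities exist.

Let $D_k$ be the symmetric difference of $W_k$ and $W'_k$. We claim that $k\mapsto\nu_k\,\mu(D_k)$ is null. Shrink $\Lambda=\Lambda_{e,m}$ so that it decides the formula $u\in p(Y^\xi_\lambda\cap S(0,i))$. Let $u\in G^\xi$ and $i\in\Nn$. For small $\lambda\in\Lambda$ we have
\[
(\xi,\lambda u)\in W_{i+\ord\lambda}\iff(\xi,u)\in W'_i\iff(\xi,\lambda u)\in W'_{i+\ord\lambda}.
\]
The first equivalence is Proposition \ref{prop-graph}(2) together with \eqref{eq-transfer}, and the second is the $\Lambda$-invariance of the cone. Set
\[
L_k=\set{\lambda\in\Lambda\mid k-e<\ord\lambda\leq k}.
\]
Applying the equivalences for $0\leq i<e$, we see that for each $\xi$ and each $u\in G^\xi\cap\Oo^d$ there is a least $\tau(\xi,u)\in\Nn$ such that
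\[
(\xi,\lambda u)\notin D_k\qquad\text{for all }k\geq\tau(\xi,u)\text{ and all }\lambda\in L_k.
\]
This defines $\tau$ by a formula independent of $K$.

If $\lambda\in L_k$ and $(\xi,\lambda u)\in D_k$, then $u\in\Oo^d$. Hence
\[
\set{(\lambda,\xi,u)\mid\lambda\in L_k,\ (\xi,\lambda u)\in D_k}\ \subseteq\ L_k\times\big(\set{\tau>k}\cup N\big),
\]
where $N=\set{(\xi,u)\mid u\in\Oo^d\setminus G^\xi}$ has volume zero. The set $L_k$ is a ball, of invertible volume, on which $\ord\lambda$ has the constant value $j=e\lfloor k/e\rfloor$. By Fubini and the change of variables $u\mapsto\lambda u$, the left hand side has volume $\mu(L_k)\,\eL^{jd}\mu(D_k)$. Therefore
\[
\eL^{jd}\mu(D_k)\leq\mu(\set{\tau>k}).
\]
The left hand side is null by Lemmas \ref{lem-tail} and \ref{lem-squeeze}. Since $0\leq k-j<e$, the claim follows.

Finally, additivity gives
\[
\nu_k\,\mu(W_k)+\nu_k\,\mu(W'_k\setminus W_k)=\nu_k\,\mu(W'_k)+\nu_k\,\mu(W_k\setminus W'_k).
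\]
The second term on each side is at most $\nu_k\,\mu(D_k)$, hence null. Applying $\MV$ and using \eqref{eq-theta}, we obtain $\Theta_d(X,x)=\Theta_d(CM_x^\Lambda(X),0)$.
\end{proof}

\end{document}
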